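\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\oc}[1]{\overline{[#1]}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\begin{document}

\title{Partial Group Colorings and Free Bernoulli Subflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which partial functions from a countably infinite group $G$ to $k$ colors extend to a hyper aperiodic point, that is, to a point generating a free subflow of $k^G$. Gao, Jackson, and Seward proved that finite partial functions always do. They conjectured that in general the only obstruction is a periodic total function in the orbit closure. We decide this conjecture for every $G$ and $k$. Let $e(G)$ count the conjugacy classes of elements of prime order with finite centralizer. The conjecture is true exactly when $e(G)=0$, or $e(G)$ is finite and $k\geq3$, or $G$ is flecc. In particular it is true for all torsion free groups and false for the infinite dihedral group with two colors.

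For finite $e(G)$ and $k=2$ we give a corrected criterion, and for infinite $e(G)$ we show that no Borel criterion exists. In every case we find the exact descriptive complexity of the set of extendable functions.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much of a hyper aperiodic point can be prescribed in advance. Section \ref{S notions} fixes the terminology. Section \ref{S known} recalls the density theorem of Gao, Jackson, and Seward and the conjecture it led to. Our results are stated in Sections \ref{S results} and \ref{S complexity}, and Section \ref{S outline} describes the proofs.

\subsection{Basic notions}\label{S notions}

Throughout, $G$ is a countably infinite group and $k=\{0,\dots,k-1\}$ with $k\geq2$. We write $k^{\subseteq G}$ for the compact space of partial functions from $G$ to $k$, identified with $(k+1)^G$. The action is $(g\cdot y)(h)=y(g^{-1}h)$, and $[y]$ is the orbit of $y$. A \emph{hole} of $y$ is a point of $G-\dom(y)$, and a \emph{completion} of $y$ is an $x\in k^G$ with $y\subseteq x$.

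A \emph{period} of $x\in k^G$ is an $s\neq1_G$ with $s\cdot x=x$. The point $x$ is \emph{periodic} if it has a period, and \emph{hyper aperiodic} (or a \emph{$k$-coloring}) if $\oc{x}$ contains no periodic point. It is \emph{minimal} if $\oc x$ is a minimal flow. Two points are \emph{orthogonal} if their orbit closures are disjoint.

\begin{definition}
A partial function $y\in k^{\subseteq G}$ is \emph{extendable} if it has a hyper aperiodic completion. It is \emph{admissible} if $\oc{y}\cap k^G$ contains no periodic point.
\end{definition}

If $y\subseteq y'$ then $\oc{y}\cap k^G\subseteq\oc{y'}$. Hence restrictions of admissible functions are admissible, and extendable functions are admissible.

\subsection{Existence and density of hyper aperiodic points}\label{S known}

Gao, Jackson, and Seward \cite{GJS1} showed that hyper aperiodic points exist over every countable group. Their density theorem \cite[Theorem 1.4.1]{GJS} says that every finite partial function has a perfect set of pairwise orthogonal minimal hyper aperiodic completions. They then proved extendability in two further cases:
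\begin{itemize}
\item $\dom(y)$ is \emph{slender}, meaning that every left translate of some fixed finite set contains a hole \cite[Theorem 1.4.5]{GJS};
\item $y$ is admissible and has finitely many holes \cite[Theorem 1.4.7]{GJS}.
\end{itemize}
If the domain is not slender then $\oc y$ contains a total function, so no two completions are orthogonal, and the question that remains is existence. They conjectured that \emph{every admissible function is extendable} \cite[Conjecture 1.4.8 and Problem 11.2.3]{GJS}.

The existence theorem has since been reproved with the Lov\'asz Local Lemma by Aubrun, Barbieri, and Thomass\'e \cite{ABT}. It was strengthened by Seward and Tucker-Drob \cite{ST}, who obtained invariant measures, and by Bernshteyn \cite{B}, who obtained large dimension and entropy. Glasner, Tsankov, Weiss, and Zucker \cite[Theorem 10.2]{GTWZ} found minimal completions for binary functions whose domain is not piecewise syndetic. We know of no progress on the conjecture beyond the two cases above.

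\subsection{Extending partial functions}\label{S results}

Following \cite{GJS}, $G$ is \emph{flecc} if some finite subset of $G-\{1_G\}$ contains a conjugate of a power of each nonidentity element. We need one more invariant.

\begin{definition}
An element of $G$ is \emph{exceptional} if it has prime order and finite centralizer. We let $e(G)\in\N\cup\{\infty\}$ be the number of conjugacy classes of exceptional elements.
\end{definition}

The groups with $e(G)=0$ are those with the almost $2$-coloring property \cite[Section 6.3]{GJS}. They include the torsion free groups and the infinite nilpotent groups. A flecc group has finitely many conjugacy classes of subgroups of prime order, so it has $e(G)<\infty$. Our main theorem decides the conjecture in all cases.

\begin{theorem}\label{MAIN}
Let $G$ be a countably infinite group and let $k\geq2$. Every admissible $y\in k^{\subseteq G}$ is extendable if and only if at least one of the following holds:
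\begin{enumerate}
\item[\rm (i)] $e(G)=0$;
\item[\rm (ii)] $e(G)<\infty$ and $k\geq3$;
\item[\rm (iii)] $G$ is flecc.
\end{enumerate}
\end{theorem}

For example, over $\ZZ_2*\ZZ_2$ and $\mathrm{PSL}_2(\ZZ)$ the conjecture is false for $k=2$ and true for $k\geq3$. Over a free product of infinitely many copies of $\ZZ_2$ it is false for every $k$. It becomes true for all groups if the hypothesis is imposed on functions with finitely many holes as well as on total functions.

\begin{theorem}\label{ALL}
Let $y\in k^{\subseteq G}$. If no member of $\oc{y}$ with finitely many holes has a periodic completion, then $y$ is extendable.
\end{theorem}

For slender domains this hypothesis holds vacuously. With two colors and finite $e(G)$, a necessary and sufficient condition is obtained by first filling certain holes whose color is forced. Definition \ref{DEF FORCED} gives explicit block codes $\Phi_n:2^{\subseteq G}\to2^{\subseteq G}$, with $y\subseteq\Phi_n(y)$, which do this.

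\begin{theorem}\label{TWO}
Suppose $e(G)<\infty$. Then $y\in2^{\subseteq G}$ is extendable if and only if $\Phi_n(y)$ is admissible for all sufficiently large $n$.
\end{theorem}

\subsection{Descriptive complexity}\label{S complexity}

The set of hyper aperiodic points in $k^G$ is $\bS^0_2$-complete for flecc $G$ and $\bP^0_3$-complete otherwise \cite[Theorem 1.5.1]{GJS}. For partial functions two new levels appear. Let $\Ext(G,k)\subseteq k^{\subseteq G}$ be the set of extendable functions.

\begin{theorem}\label{CPLX}
The set $\Ext(G,k)$ is
\begin{enumerate}
\item[\rm (i)] $\bS^0_2$-complete if $G$ is flecc;
\item[\rm (ii)] $\bP^0_3$-complete if $G$ is not flecc and either $e(G)=0$, or $e(G)<\infty$ and $k\geq3$;
\item[\rm (iii)] $\bS^0_4$-complete if $G$ is not flecc, $0<e(G)<\infty$, and $k=2$;
\item[\rm (iv)] $\bS^1_1$-complete, and so not Borel, if $e(G)=\infty$.
\end{enumerate}
\end{theorem}

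Thus Theorems \ref{MAIN} and \ref{TWO} characterize the extendable functions in every case in which a Borel characterization exists.

\subsection{Brief outline}\label{S outline}

Section \ref{S prelim} collects preliminaries. The idea of using the Local Lemma in this subject comes from \cite{ABT}. It does not apply directly to a partial function: the holes may be arbitrarily sparse, and we cannot control how often one hole is compared with others. Section \ref{S selection} proves a lemma which needs control over only one side of each comparison. Section \ref{S extension} derives the positive results from it.

The negative results come from holes at the center of a large pattern which is symmetric under an exceptional element. Such a hole cannot receive the color which completes the symmetry. In Section \ref{S two} we arrange these holes periodically, so that with two colors the forced completion is periodic. In Section \ref{S analytic} we nest infinitely many different symmetries. The proofs of Theorems \ref{MAIN} and \ref{CPLX} are assembled at the end of that section.

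\section{Preliminaries}\label{S prelim}

In this section we put admissibility in combinatorial form and record the tools that we borrow. Fix finite sets $1_G\in R_1\subseteq R_2\subseteq\cdots$ with union $G$. For descriptive set theory we refer to \cite{K}.

\subsection{Blocking and admissibility}

A \emph{witness} for $\gamma\in G$ in $x\in k^G$ is a point $q$ with $x(q)\neq x(\gamma q)$. We say that $x$ \emph{blocks} $s$ if for some finite $T$
$$\forall g\in G\ \exists t\in T\quad x(gt)\neq x(gst),$$
that is, if $gsg^{-1}$ always has a witness in $gT$. By compactness, this says that no point of $\oc x$ has period $s$ \cite[Section 2.2]{GJS}. So $x$ is hyper aperiodic if and only if it blocks every $s\neq1_G$. Also, $x$ blocks $s$ as soon as it blocks a conjugate of a power of $s$.

\begin{lem}\label{ADM}
Let $y\in k^{\subseteq G}$ and $s\neq1_G$. No point of $\oc y\cap k^G$ has period $s$ if and only if there is a finite $T$ such that for every $g\in G$
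\begin{equation}\label{E adm}
y\text{ has a hole in }g(T\cup sT),\quad\text{or}\quad y(gt)\neq y(gst)\text{ for some }t\in T.
\end{equation}
\end{lem}

\begin{proof}
For fixed $T$ the condition is closed and invariant, so it passes to every member of $\oc y$. This gives one direction. If \eqref{E adm} fails at $g_n$ for $T=R_n$, then any accumulation point of $(g_n^{-1}\cdot y)_n$ is total and has period $s$.
\end{proof}

It follows that admissibility is a $\bP^0_3$ condition. For flecc groups only finitely many $s$ matter, and it is $\bS^0_2$.

When an admissible $y$ is under discussion, we fix such a set $T(s)$ for each $s\neq1_G$ and put $B(s)=T(s)\cup sT(s)$. Every $z\in\oc y$ which has a completion with period $s$ has a hole in $B(s)$.

The next result is the implication (v)$\Rightarrow$(iii) of \cite[Theorem 1.7.4]{GJS}.

\begin{theorem}[Gao--Jackson--Seward]\label{NEAR}
Let $x\in k^G$. Suppose that for each $s\neq1_G$ there is a finite $T$ such that, for all but finitely many $g$, some $t\in T$ satisfies $x(gt)\neq x(gst)$. If $x$ is not hyper aperiodic, then every point which differs from $x$ in exactly one coordinate is hyper aperiodic.
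\end{theorem}

\begin{lem}\label{COFIN}
Let $y$ be admissible, let $z\in\oc y$ have finitely many holes, and let $x$ be a periodic completion of $z$. Then
\begin{enumerate}
\item[\rm (i)] every period of $x$ has finite centralizer and has an exceptional power;
\item[\rm (ii)] every point which differs from $x$ in exactly one coordinate is aperiodic.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E adm} for $z$, the point $x$ satisfies the hypothesis of Theorem \ref{NEAR}. This gives (ii). If $s$ is a period of $x$ and $g$ commutes with $s$, then $x(gst)=x(sgt)=x(gt)$ for all $t$. So there are only finitely many such $g$. In particular $s$ has finite order, and the same reasoning applies to its powers of prime order.
\end{proof}

\subsection{Combinatorial tools}

A \emph{bit} is a variable with values in $\{0,1\}$. A \emph{trial} is a condition on one or two bits which holds with probability at least $1/4$ when they are chosen uniformly and independently. A \emph{battery} is a finite nonempty set of trials on pairwise disjoint sets of bits. We say that it \emph{uses} these bits.

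\begin{lem}\label{LLL}
Suppose that a countable family of batteries satisfies
$$\sum_{b\text{ uses }v}\exp(-|b|/64)\leq2^{-8}$$
for every bit $v$. Then some assignment of the bits satisfies at least $|b|/8$ trials of each battery $b$.
\end{lem}

\begin{proof}
By compactness we may take the family to be finite. Put $\omega_b=\exp(-|b|/64)\leq2^{-8}$ and choose the bits at random. By Hoeffding's inequality, the probability that fewer than $|b|/8$ trials of $b$ hold is at most $\omega_b^2$. As $b'$ ranges over the batteries sharing a bit with $b$,
$$\prod(1-\omega_{b'})\geq\exp\Big(-2\sum\omega_{b'}\Big)\geq\exp(-2\cdot2|b|\cdot2^{-8})=\omega_b.$$
So that probability is at most $\omega_b\prod(1-\omega_{b'})$, which is the hypothesis of the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS}.
\end{proof}

Disjoint sets of bits will always be found by \emph{greedy selection}: among $m$ sets of size at most two, with no point lying in more than $d$ of them, at least $m/(2d)$ are pairwise disjoint.

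\begin{lem}\label{CUT}
The vertex set of a finite connected graph with at least $m$ vertices can be partitioned into sets of size at least $m$ and less than $2m$, each of diameter at most $6m$ in the graph.
\end{lem}

\begin{proof}
By a theorem of Sekanina \cite{S}, the vertices can be listed without repetition so that consecutive ones are at distance at most $3$. Cut the list into intervals.
\end{proof}

\section{A selection lemma}\label{S selection}

This section involves no groups. A \emph{test} is a condition on a bit, its \emph{leader}, and at most one other bit, its \emph{partner}. We require that, whatever the value of the partner, some value of the leader satisfies the condition. A \emph{task} is a finite set of tests on pairwise disjoint sets of bits. In the next lemma there is no bound on how often a bit occurs as a partner.

\begin{lem}\label{SELECT}
For $n\geq1$ let $L_n$ and $M_n$ be positive integers with
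\begin{equation}\label{E LM}
M_n\exp(-L_n/8^{n+2})\leq2^{-n-10}.
\end{equation}
Let $V$ be a finite set of bits. For each $n$ let $\mathcal C_n$ be a family of pairwise disjoint subsets of $V$, empty for large $n$. Suppose that at most $M_n$ tasks on $V$ are attached to each $C\in\mathcal C_n$, each consisting of $L_n$ tests with leaders in $C$. Then some assignment satisfies at least one test in every task.
\end{lem}

\begin{proof}
A task attached to a member of $\mathcal C_n$ has \emph{level} $n$, and we give each of its tests the weight $\theta_n=\exp(-L_n/8^{n+2})$. The tests led by any one bit have total weight at most $\sum_nM_n\theta_n\leq2^{-10}$. A battery with at least $L_n/8^n$ trials contributes at most $\theta_n$ to the sums in Lemma \ref{LLL}.

\emph{Step 1: ordering.} If $\varnothing\neq U\subseteq V$, the tests with both leader and partner in $U$ have total weight at most $2^{-10}|U|$. So for some bit of $U$, those of them which involve this bit have total weight at most $2^{-9}$. Starting with $U=V$, put such a bit last, remove it, and repeat. This orders $V$ so that, for each $w$, the tests with partner $w$ and an earlier leader have total weight at most $2^{-9}$.

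\emph{Step 2: freezing.} We declare some bits \emph{frozen}, regarding these decisions as a new family of bits. To each test associate the following trial: its leader is not frozen, and its partner, if it has one later than the leader, is frozen. Each task gives a battery. By Step 1 the sums in Lemma \ref{LLL} are at most $2^{-10}+2^{-9}$. Apply that lemma and retain only the tests whose trials hold. A task of level $n$ retains at least $L_n/8$ tests. Their leaders are not frozen, and their partners are frozen or precede the leaders.

\emph{Step 3: allocating.} We allocate unfrozen bits to levels in rounds $j=1,2,\dots$. Before round $j$, each task of level $n\geq j$ retains at least $L_n/8^j$ tests, all with unallocated leaders. In round $j$ we decide for each unfrozen unallocated bit whether to allocate it to level $j$. The trial of a retained test of level $j$ asks that its leader be allocated. The trial of a retained test of higher level asks that its leader not be allocated. Apply Lemma \ref{LLL} and discard the tests whose trials fail. In the end each task of level $n$ retains at least $L_n/8^{n+1}$ tests, all with leaders allocated to level $n$.

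\emph{Step 4: assigning.} We use the potential argument of Erd\H{o}s and Selfridge \cite{ES}. Give the value $0$ to all unallocated bits, including the frozen ones, and then assign the other bits in increasing order. When the leader of a retained test is reached, its partner already has a value. For $C\in\mathcal C_n$ let
$$\Psi_C=\sum2^{-r(\tau)}.$$
Here $\tau$ ranges over the tasks attached to $C$ in which no retained test has been satisfied so far, and $r(\tau)$ counts the retained tests of $\tau$ whose leader is unassigned. Initially $\Psi_C\leq M_n\theta_n<1$.

A bit allocated to level $n$ affects $\Psi_C$ only for the one $C\in\mathcal C_n$, if any, which contains it. Each term that it affects disappears for one of its values and at most doubles for the other. We can therefore choose a value which does not increase $\Psi_C$. At the end $\Psi_C$ is less than $1$ and counts the tasks with no satisfied retained test, so there are none.
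\end{proof}

\section{Extending partial functions to $k$-colorings}\label{S extension}

We first prove a sufficient condition valid over all groups, and then treat two colors.

\subsection{A sufficient condition for extendability}

For an admissible $y$, call $s\neq1_G$ \emph{critical} if it is a period of a completion of some $z\in\oc y$ with finitely many holes.

\begin{theorem}\label{GEN}
Let $y\in k^{\subseteq G}$ be admissible. Suppose that
\begin{enumerate}
\item[\rm (a)] the critical elements of prime order form finitely many conjugacy classes;
\item[\rm (b)] every $z\in\oc y$ with exactly one hole has at least two aperiodic completions.
\end{enumerate}
Then $y$ is extendable.
\end{theorem}

\begin{proof}
Let $Y=\oc y$ and let $H$ be the set of holes of $y$. Let $S$ be a finite set of representatives for the classes in (a). Let $s_2,s_3,\dots$ be a finite or infinite list of the noncritical nonidentity elements. By Lemma \ref{COFIN}(i), it suffices to find a completion which blocks the members of $S$ and every $s_n$. Put
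$$\Sigma=\{b^{-1}sb:s\in S,\ b\in B(s)\}.$$
Choose $L_1$ so that \eqref{E LM} holds with $M_1=12L_1(|\Sigma|+1)$, and let $N=6L_1$.

\emph{Step 1: isolated finite sets of holes.} For a finite set $D\ni1_G$, let $\Gamma(D)$ consist of the nonidentity elements of $DD^{-1}\cup\bigcup_{d\in D}d\Sigma d^{-1}$. We claim that there is a finite $A(D)\supseteq D$ with the following property. If the holes of $z\in Y$ in $A(D)$ are exactly the points of $D$, then there are $f_0,f_1:D\to k$, differing in one or two places, such that
$$\forall i\in\{0,1\}\ \forall\gamma\in\Gamma(D)\ \exists t\in A(D)\cap\gamma^{-1}A(D)\quad(z\cup f_i)(t)\neq(z\cup f_i)(\gamma t).$$

Otherwise take a counterexample $z_j$ for each set $R_j\supseteq D$, and pass to a limit $z\in Y$. Its set of holes is $D$. Then $z$ has aperiodic completions $z\cup f_0$ and $z\cup f_1$ which differ in one or two places. If $|D|=1$ this is (b). If $D$ contains distinct points $d,d'$, let $f_i(d)=i$, let $f_i$ vanish off $\{d,d'\}$, and choose $f_i(d')$ by Lemma \ref{COFIN}(ii). Each $\gamma$ in the finite set $\Gamma(D)$ has a witness in both completions. So $f_0$ and $f_1$ work for some $z_j$, a contradiction.

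\emph{Step 2: units.} For a symmetric set $E\ni1_G$, the \emph{$E$-components} are the components of the graph on $H$ which joins $h$ to $h'$ when $h^{-1}h'\in E$. Choose finite symmetric sets $\{1_G\}=E_0\subseteq E_1\subseteq\dots\subseteq E_N$ with $A(D)\subseteq E_{j+1}$ whenever $1_G\in D\subseteq E_j^N$.

Call an $E_N$-component \emph{small} if it has fewer than $N$ points. A \emph{cluster} is a subset of a small component which, for some $j<N$, is both an $E_j$-component and an $E_{j+1}$-component. By the pigeonhole principle every point of a small component lies in a cluster. Any two clusters are nested or disjoint. We partition $H$ into \emph{units}: the maximal clusters, and the singletons of the remaining holes. The latter are the \emph{free} units. Each unit $u$ satisfies $|u|\leq N$ and $u^{-1}u\subseteq E_N^N$.

We give each unit two fillings. For a free unit they are the colors $0$ and $1$. For a maximal cluster $u$, pick $h\in u$ and let $D=h^{-1}u$. If $j$ is as in the definition of a cluster, then $D\subseteq E_j^N$, and the holes of $h^{-1}\cdot y$ in $A(D)\subseteq E_{j+1}$ are exactly the points of $D$. We use the fillings $h\cdot f_0$ and $h\cdot f_1$ supplied by Step 1.

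From now on each unit is regarded as a bit which selects one of its fillings. An assignment of these bits determines a completion $x$ of $y$. Every such $x$ has the following property.
\begin{quote}
$(*)$ If $u$ is a maximal cluster, and $\gamma\neq1_G$ lies in $uu^{-1}$ or in $h\Sigma h^{-1}$ for some $h\in u$, then $\gamma$ has a witness in $uE_N$.
\end{quote}
Call a point of a unit \emph{variable} if the two fillings differ there. Each unit $u$ has one or two variable points. Fix one of them, $q_u$.

\emph{Step 3: demands.} For each level $n$ we define a graph $\mathcal G_n$ on units and a set of \emph{demands}, which are pairs $(\gamma,u)$ of a group element and a unit.

The demands of level $1$ are the pairs $(h\sigma h^{-1},\{h\})$ with $\{h\}$ free and $\sigma\in\Sigma$. The graph $\mathcal G_1$ joins free units $\{h\}$ and $\{h'\}$ when $h^{-1}h'\in E_N$.

For $n\geq2$, choose $L_n$ so that \eqref{E LM} holds with $M_n=12L_nN|B(s_n)|$. Let $Y_n$ be the compact set of $z\in Y$ which have a completion with period $s_n$. Since $s_n$ is not critical, each $z\in Y_n$ has infinitely many holes. By compactness there is a finite $A_n\supseteq B(s_n)$ such that $Y_n$ is contained in the clopen set
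$$U_n=\{z\in Y:z\text{ has a hole in }B(s_n)\text{ and at least }6L_nN\text{ holes in }A_n\}.$$
For each $g$ with $g^{-1}\cdot y\in U_n$, choose a unit $u$ meeting $gB(s_n)$ and make $(gs_ng^{-1},u)$ a demand of level $n$. The graph $\mathcal G_n$ joins $u$ and $u'$ when $u^{-1}u'$ meets $A_n^{-1}A_n$.

The following hold for every level $n\geq1$. A unit carrying a demand of level $n$ lies in a component of $\mathcal G_n$ with at least $6L_n$ vertices. A set of fewer than $12L_n$ units carries at most $M_n$ demands of level $n$. Finally, there is a finite $T_n\subseteq G$ such that $u'E_N\subseteq uT_n$ whenever $u$ and $u'$ are within distance $36L_n$ in $\mathcal G_n$. Say that $x$ \emph{meets} a demand $(\gamma,u)$ of level $n$ if $\gamma$ has a witness in $uT_n$.

\emph{Step 4: all demands can be met.} Meeting a demand depends on finitely many bits, so by compactness it is enough to consider a finite set of demands. In each relevant component of $\mathcal G_n$, choose a finite connected subgraph which has at least $6L_n$ vertices and contains the units of that component carrying our demands of level $n$. Partition these subgraphs by Lemma \ref{CUT} with $m=6L_n$, and let $\mathcal C_n$ be the family of parts.

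Let $(\gamma,u)$ be one of our demands of level $n$, with $u\in C\in\mathcal C_n$. If $\gamma q_v\in v$ for some $v\in C$, then $v$ is a cluster and $\gamma\in vv^{-1}$, so the demand is met by $(*)$. Otherwise, for each $v\in C$, the condition
$$x(q_v)\neq x(\gamma q_v)$$
is a test with leader $v$. Its partner is the unit containing $\gamma q_v$ if that point is variable, and otherwise it has no partner. Each bit leads at most one of these tests and is the partner in at most two. Greedy selection gives a task of $L_n$ tests, and satisfying any one of them meets the demand. Lemma \ref{SELECT} now applies.

\emph{Step 5: blocking.} Let $x$ meet all demands. Take $s\in S$ and $g\in G$. By \eqref{E adm}, either $gsg^{-1}$ has a witness in $gT(s)$, or there is a hole $h\in gB(s)$. In the second case $gsg^{-1}\in h\Sigma h^{-1}$. It then has a witness in $hT_1$ if $\{h\}$ is free, and in $hE_N^{N+1}$ by $(*)$ if not. So $x$ blocks $s$.

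Now let $n\geq2$. If $g^{-1}\cdot y\in U_n$, then $gs_ng^{-1}$ has a witness in $gB(s_n)E_N^NT_n$. For all other $g$, the point $g^{-1}\cdot x$ lies in the compact set of completions of members of $Y-U_n$. No point of this set has period $s_n$, so a single finite set contains a witness for $s_n$ in each of them. Hence $x$ blocks $s_n$.
\end{proof}

Under the hypothesis of Theorem \ref{ALL}, the function $y$ is admissible and there are no critical elements. So Theorem \ref{ALL} is a special case.

\begin{cor}\label{POS}
If $e(G)=0$, or if $e(G)<\infty$ and $k\geq3$, then every admissible $y\in k^{\subseteq G}$ is extendable.
\end{cor}

\begin{proof}
By Lemma \ref{COFIN}(i), critical elements of prime order are exceptional, so (a) holds. Let $z\in\oc y$ have exactly one hole. By Lemma \ref{COFIN}, at most one of its $k$ completions is periodic, and none is if $e(G)=0$. So (b) holds.
\end{proof}

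\subsection{A characterization for two colors}

Here $k=2$ and $e(G)<\infty$. Fix a finite set $S$ of representatives for the conjugacy classes of exceptional elements, and put $J_n=R_n\cup SR_n$.

\begin{definition}\label{DEF FORCED}
A hole $q$ of $z\in2^{\subseteq G}$ is \emph{$n$-isolated} if it is the only hole in $qJ_n^{-1}J_n$. It is \emph{$n$-forced to $c$} if it is $n$-isolated and there are $s\in S$ and $h\in qJ_n^{-1}$ such that $z\cup\{(q,1-c)\}$ takes equal values at $ht$ and $hst$ for all $t\in R_n$. The function $\Phi_n(z)$ is obtained from $z$ by giving each $n$-forced hole the least color to which it is $n$-forced.
\end{definition}

The map $\Phi_n$ is continuous and commutes with the action. Hence $\oc{\Phi_n(y)}=\Phi_n(\oc y)$.

\begin{lem}\label{FORCE}
Let $y\in2^{\subseteq G}$ be admissible and let $s_0\neq1_G$. For all sufficiently large $n$ the following holds. If $z\in\oc y$ has a completion $x$ with period $s_0$, then no hole $q\in B(s_0)$ of $z$ is $n$-forced to $x(q)$. In particular, no total function in $\oc{\Phi_n(y)}$ has period $s_0$.
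\end{lem}

\begin{proof}
Suppose there are counterexamples $z_n,x_n,q_n$ for infinitely many $n$, with the forcing witnessed by $h_n\in G$ and by some member of $S$. Passing to a subsequence, we may assume that $q_n=q$, that the member of $S$ is a fixed $s$, and that $z_n\to z$ and $x_n\to x$. Then $q$ is the only hole of $z$, and $x$ is a completion of $z$ with period $s_0$.

Once $T(s)\subseteq R_n$, condition \eqref{E adm} gives a hole of $z_n$ in $h_nB(s)\subseteq qJ_n^{-1}J_n$. This hole must be $q$. So $h_n\in qB(s)^{-1}$, and we may assume that $h_n=h$ is constant. Changing $x$ at $q$ now produces a point with period $hsh^{-1}$, contrary to Lemma \ref{COFIN}(ii).

For the last assertion, suppose that $x=\Phi_n(z)$ is total and has period $s_0$. Then $z$ has a hole $q\in B(s_0)$, and $q$ is $n$-forced to $x(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TWO}]
Let $x$ be a hyper aperiodic completion of $y$. For large $n$ the set $R_n$ witnesses that $x$ blocks every $s\in S$. Then $x(q)=c$ whenever a hole $q$ of $y$ is $n$-forced to $c$. So $\Phi_n(y)\subseteq x$, and $\Phi_n(y)$ is admissible.

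Conversely, suppose that $\Phi_n(y)$ is admissible for large $n$. Then $y$ is admissible, and we let the sets $B(s)$ refer to $y$. Fix $n$ so large that $\Phi_n(y)$ is admissible and that, for every $s\in S$, we have $B(s)\subseteq J_n$ and Lemma \ref{FORCE} applies with $s_0=s$. We apply Theorem \ref{GEN} to $\Phi_n(y)$. Condition (a) holds because $e(G)<\infty$.

For (b), suppose that $z\in\oc y$ and that $\Phi_n(z)$ has exactly one hole and a periodic completion $x$. By Lemma \ref{COFIN}(i), after a translation $x$ has a period $s\in S$. Then $z$ has a hole $q\in B(s)$, which is not $n$-forced to $x(q)$. If $q$ were $n$-isolated in $z$, then $s$ and $h=1_G$ would show that it is $n$-forced to $1-x(q)$. This is impossible, since $\Phi_n(z)\subseteq x$. So $z$ has another hole $q'\in qJ_n^{-1}J_n$. Neither $q$ nor $q'$ is $n$-isolated, so both are holes of $\Phi_n(z)$, a contradiction. Thus (b) holds and $y$ is extendable.
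\end{proof}

\begin{cor}\label{FLECC}
If $G$ is flecc, then every admissible $y\in k^{\subseteq G}$ is extendable.
\end{cor}

\begin{proof}
By Corollary \ref{POS} we may assume $k=2$. Since $G$ is flecc, every periodic point has a translate with a period in a fixed finite set. By Lemma \ref{FORCE}, $\Phi_n(y)$ is therefore admissible for large $n$. Apply Theorem \ref{TWO}.
\end{proof}

\section{Nonflecc groups and two colors}\label{S two}

In this section $G$ is not flecc, $0<e(G)<\infty$, and $k=2$. Fix an exceptional element $a$, of order $p$, and let $A_n=\gen aR_n\gen a$. We first build periodic points which are symmetric under $a$ on large regions, and which otherwise look aperiodic at small scales.

\begin{lem}\label{PERIODIC}
There are $x_n\in2^G$, $\Delta_n\subseteq G$, and $r_n\neq1_G$, for $n\geq1$, such that
\begin{enumerate}
\item[\rm (i)] $r_n\cdot x_n=x_n$ and $r_n\Delta_n=\Delta_n$;
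\item[\rm (ii)] the sets $\delta A_n$, $\delta\in\Delta_n$, are pairwise disjoint, and $\Delta_nA_nA_n^{-1}=G$;
\item[\rm (iii)] $x_n(\delta t)=x_n(\delta at)$ for all $\delta\in\Delta_n$ and $t\in A_n$;
\item[\rm (iv)] for each $s\neq1_G$ there is a finite $F$ such that, for all large $n$ and all $g$, either $gF$ meets $\Delta_n$ or $x_n(gt)\neq x_n(gst)$ for some $t\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $G-\{1_G\}$ as $s_1,s_2,\dots$. Choose $T_i\subseteq G$ of size $4p\ell_i$, with $\ell_i$ so large that $2p|T_i|\exp(-\ell_i/64)\leq2^{-i-8}$. Put
$$W_i=T_i\cup s_iT_i,\qquad Q_i=\{h\in G:hs_ih^{-1}\in\gen a\}.$$
The set $Q_i$ is finite because $a$ is exceptional.

Fix $n$. As $G$ is not flecc, there is $r_n\neq1_G$ such that no conjugate of $K=\gen{r_n}$ contains a nonidentity element of
$$\bigcup_{i\leq n}\big(W_iW_i^{-1}\cup A_nW_i^{-1}W_iA_n^{-1}\big).$$
For each $g$, the map $t\mapsto Kgt$ is then injective on $A_n$ and on $W_i$ for $i\leq n$. Let $\Delta_n$ be the union of a maximal family of cosets $K\delta$ for which the sets $K\delta A_n$ are pairwise disjoint. Then (ii) holds. Partition $G$ into the sets $K\delta\gen at$, for $\delta\in\Delta_n$ and $t\in A_n$, and the remaining right cosets of $K$. We let $x_n$ be constant on each part, its value there being a bit. This gives (i) and (iii).

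Let $i\leq n$ and $t\in T_i$, and suppose that $gt$ and $gs_it$ lie in the same part. They lie in different cosets of $K$. Hence $gt=c\delta u$ and $gs_it=c'\delta u'$ with $c,c'\in K$, $\delta\in\Delta_n$, $u\in A_n$, and $u'\in\gen au$. Now
$$\delta^{-1}c^{-1}c'\delta=u\,t^{-1}s_it\,u'^{-1}\in A_nW_i^{-1}W_iA_n^{-1},$$
so $c=c'$. Therefore $(c\delta)^{-1}g\in Q_i$, and $g\in\Delta_nQ_i$.

So for each coset $Kg$ outside $\Delta_nQ_i$, the conditions $x_n(gt)\neq x_n(gs_it)$, $t\in T_i$, are trials. A part consists of at most $p$ cosets, so each bit occurs in at most $2p$ of these trials. Greedy selection gives a battery of size $\ell_i$. For fixed $i$, each bit is used by at most $p|W_i|\leq2p|T_i|$ of these batteries. Apply Lemma \ref{LLL} to the batteries with $i\leq n$. This gives (iv) for $s=s_i$, with $F=T_i\cup Q_i^{-1}$.
\end{proof}

\begin{theorem}\label{SIGMA4}
If $G$ is not flecc and $0<e(G)<\infty$, then $\Ext(G,2)$ is $\bS^0_4$-complete.
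\end{theorem}

\begin{proof}
The set is $\bS^0_4$ by Theorem \ref{TWO}. For a set $\alpha$ of pairs of positive integers, its $n$th \emph{row} is $\{m:(n,m)\in\alpha\}$. Let $I$ be the collection of those $\alpha$ which have only finitely many infinite rows. It is well known that $I$ is $\bS^0_4$-complete. Indeed, a $\bP^0_4$ subset of the Baire space is a decreasing intersection of $\bS^0_3$ sets, each a disjoint union of $\bP^0_2$ sets. A point lies in the intersection exactly when it lies in infinitely many of these $\bP^0_2$ sets, and each of them reduces to the infinitude of one row. We reduce $I$ to $\Ext(G,2)$.

Let $z_n$ be the restriction of $x_n$ to $G-\Delta_n$. Choose pairwise disjoint \emph{patches} $P_{n,m}=g_{n,m}A_m$, all disjoint from $\gen a$, such that for each finite $F$ only finitely many translates $gF$ meet two patches. To do so, enumerate the pairs $(n,m)$ and make the $j$th patch miss $PR_j$ for each earlier patch $P$. Let $y_\alpha$ agree with $g_{n,m}\cdot z_n$ on $P_{n,m}$ for each $(n,m)\in\alpha$, and be undefined elsewhere. The map $\alpha\mapsto y_\alpha$ is continuous.

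We first describe the $z\in\oc{y_\alpha}$ which have no pair of holes of the form $\{g,ga\}$. Write $z=\lim g_l^{-1}\cdot y_\alpha$. The complement of the patches indexed by $\alpha$ is a nonempty union of cosets $g\gen a$ consisting of holes. So $g_l$ leaves every finite set, and for each finite $F$ and large $l$ the set $g_lF$ lies in a single patch $P_{n_l,m_l}$ with $(n_l,m_l)\in\alpha$. Thus $m_l\to\infty$ and $z$ is a limit of translates of the $z_{n_l}$. Along a subsequence, $n_l$ is constant or tends to infinity. By (ii) and (iv) of Lemma \ref{PERIODIC} we obtain, respectively, one of the following.
\begin{enumerate}
\item[(A)] For some $n$ whose row is infinite, $z$ has a hole in every left translate of $A_nA_n^{-1}$.
\item[(B)] Either $z$ has exactly one hole, or $z$ is total and aperiodic.
\end{enumerate}
In particular every $y_\alpha$ is admissible.

Suppose $\alpha\notin I$, and let $x$ be a completion of $y_\alpha$ which blocks $a$, as witnessed by $T$. Choose $n$ with an infinite row and with $T\subseteq A_n$. Then $z_n\in\oc{y_\alpha}$, so some $x'\in\oc x$ is a completion of $z_n$. Let $\delta\in\Delta_n$. The points $x'$ and $x_n$ agree on $\delta A_n-\{\delta\}$, and $x'(\delta t)\neq x'(\delta at)$ for some $t\in T$. By (iii), $x'(\delta)=1-x_n(\delta)$. By (i), $x'$ has period $r_n$. Hence $y_\alpha$ is not extendable.

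Suppose $\alpha\in I$. Let $r$ be large enough for the following: $a\in J_r$; the set $J_r$ contains two disjoint translates of $A_nA_n^{-1}$ for each $n$ with an infinite row; and Lemma \ref{FORCE} applies to $y_\alpha$, $\Phi_r$, and each $s_0\in S$. Assume that $z\in\oc{y_\alpha}$ and that $\Phi_r(z)$ is total and periodic. All holes of $z$ are $r$-isolated, so $z$ satisfies (B). By Lemma \ref{COFIN}(i), a translate of $\Phi_r(z)$ has a period in $S$, contrary to Lemma \ref{FORCE}. So $\Phi_r(y_\alpha)$ is admissible for all large $r$, and $y_\alpha$ is extendable by Theorem \ref{TWO}.
\end{proof}

Taking $\alpha$ to be the set of all pairs gives a specific admissible function which is not extendable.

\section{Groups with infinitely many exceptional classes}\label{S analytic}

In this section $e(G)=\infty$ and $k\geq2$ is arbitrary. We prove the following.

\begin{theorem}\label{ANALYTIC}
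If $e(G)=\infty$, then $\Ext(G,k)$ is $\bS^1_1$-complete.
\end{theorem}

We construct one coloring of $G$ in which certain points, the slots, are left open, and in which all symmetries are broken except for a nested family placed there on purpose. A tree is then coded by coloring some of the slots.

\subsection{Sound blocks}

Let $s_1,s_2,\dots$ list each nonidentity element infinitely often. Finite sets $T_i$ will be chosen below, and $W_i=T_i\cup s_iT_i$.

A \emph{block} is a finite partial function $\beta$ from $G$ to $\{0,1,\diamond\}$, together with a finite set of \emph{exemptions} $(i,\gamma)\in\N\times G$. The points with value $\diamond$ are its \emph{slots}. The translate $h\cdot\beta$ has the exemptions $(i,h\gamma h^{-1})$. The \emph{$(i,g)$-pairs} are the pairs $(gt,gs_it)$ with $t\in T_i$. A block \emph{covers} such a pair if it is defined at both points, and \emph{splits} it if one value is $0$ and the other is $1$.

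\begin{definition}
A block $\beta$ is \emph{$i$-sound} if for every $g\in G$:
\begin{enumerate}
\item[(S1)] $gW_i$ contains at most $|T_i|/8$ slots;
\item[(S2)] if $\beta$ covers at least half of the $(i,g)$-pairs, then it splits one of them or $(i,gs_ig^{-1})$ is an exemption.
\end{enumerate}
\end{definition}

A block with at most $|T_i|/8$ points is $i$-sound. Blocks are \emph{$n$-separated} if no set $gW_i$ with $i\leq n$ meets two of their domains. A union of $n$-separated blocks, with all their exemptions, is $i$-sound for $i\leq n$ if the pieces are. Any finitely many blocks can be made $n$-separated by translating all but the first.

\begin{lem}\label{PAD}
Let $\beta$ be $i$-sound for all $i\leq m$, and let $K\leq G$ be a finite subgroup fixing the function $\beta$. Suppose that for each $i\leq m$ there are positive integers $\mu_i,\ell_i$ with
\begin{equation}\label{E size}
|T_i|=16\mu_i\ell_i,\qquad2|T_i|\exp(-\ell_i/64)\leq2^{-i-8},
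\end{equation}
and that every right coset of $K$ meets every $gW_i$ in at most $\mu_i$ points. Then $\beta$ extends to a block which is $i$-sound for $i\leq m$, is $K$-invariant as a function, is defined on $R_m$, and has the same slots. Its only new exemptions are the pairs $(i,\gamma)$ with $i\leq m$ and $\gamma\in K$.
\end{lem}

\begin{proof}
The new domain is $A=K\big(R_m\cup\bigcup_{i\leq m}\dom(\beta)W_i^{-1}W_i\big)$. Each right coset of $K$ in $A-\dom(\beta)$ is colored by a bit. Call a pair \emph{fresh} if it lies in $A$, is not covered by $\beta$, and contains no slot.

Consider $i\leq m$ and a coset $Kg$ such that $gs_ig^{-1}\notin K$ and at least $|T_i|/4$ of the $(i,g)$-pairs are fresh. The two points of such a pair lie in different cosets, so splitting a fresh pair is a trial. Each bit occurs in at most $2\mu_i$ of these trials, and greedy selection gives a battery of size $\ell_i$. For fixed $i$, each bit is used by at most $|W_i|\leq2|T_i|$ of these batteries. Choose the bits by Lemma \ref{LLL}.

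Condition (S1) is unchanged. For (S2), suppose that $(i,gs_ig^{-1})$ is not an exemption and that at least half of the $(i,g)$-pairs lie in $A$. If $gW_i$ misses $\dom(\beta)$, then all of these pairs are fresh. Otherwise $gW_i\subseteq A$. In that case either $\beta$ covers at least half of the pairs, and so splits one, or by (S1) at least $|T_i|/2-2|T_i|/8$ pairs are fresh. In every case some pair is split.
\end{proof}

\subsection{The construction}

An \emph{index} of \emph{height} $j\geq0$ is a sequence $\sigma=(n_1,m_1,\dots,n_j,m_j)$ with $1\leq n_1<m_1<\dots<n_j<m_j$. It \emph{ends} at $m_j$, and the empty index ends at $0$. We write $\sigma|l$ for its first $2l$ terms. An index is \emph{full} if $j=d(k-1)+1$ for some $d\geq1$.

We construct a block $\beta_\sigma$ for each index, exceptional elements $a_n$, and blocks $w_0\subseteq w_1\subseteq\cdots$. The blocks $\beta_\varnothing$ and $w_0$ are empty. After stage $n$, finitely many blocks have been built, and all are $i$-sound for $i\leq n$. Stage $n\geq1$ has five steps.
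\begin{enumerate}
\item Let $\mu_n$ be the maximum of $1$ and the orders of $a_1,\dots,a_{n-1}$. Choose $T_n$ satisfying \eqref{E size}, so large that every block built so far has at most $|T_n|/8$ points.
\item For each $\sigma$ ending before $n$, let $\pi_{\sigma,n}$ be an $n$-separated union of $\beta_\sigma$ and one new slot.
\item Let $D$ be the union of the domains of these blocks $\pi_{\sigma,n}$. Choose an exceptional $a_n$ such that no conjugate of $\gen{a_n}$ contains a nonidentity element of
$$\{a_1,\dots,a_{n-1}\}\cup\bigcup_{i\leq n}\big(W_iW_i^{-1}\cup DW_i^{-1}W_iD^{-1}\big).$$
This excludes only finitely many conjugacy classes. The translates of $\pi_{\sigma,n}$ by $\gen{a_n}$ are $n$-separated. Let $\rho_{\sigma,n}$ be their union.
\item For each index $(\sigma,n',n)$ ending at $n$, obtain $\beta_{(\sigma,n',n)}$ from $\rho_{\sigma,n'}$ by Lemma \ref{PAD}, with $m=n$ and $K=\gen{a_{n'}}$. The lemma applies: a coset of $K$ meets $gW_i$ in at most one point if $i\leq n'$, and $|K|\leq\mu_i$ if $i>n'$.
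\item Form an $n$-separated union of $w_{n-1}$ and one translate of $\beta_\sigma$ for each full $\sigma$ ending at $n$. Obtain $w_n$ from it by Lemma \ref{PAD}, with $m=n$ and $K$ trivial.
\end{enumerate}
Let $w=\bigcup_nw_n$, which is defined on all of $G$. For all $i$ and $g$, it splits an $(i,g)$-pair unless $(i,gs_ig^{-1})$ is an exemption.

The translate of $\beta_\sigma$ placed in step (5) is the \emph{$\sigma$-patch}. We define its \emph{nodes} by downward recursion. The patch itself is a node of level $j$. Let $h\cdot\beta_{\sigma|l}$ be a node of level $l\geq1$. Its \emph{type} is $(n_l,m_l)$, and its \emph{sectors} are the blocks $hc\cdot\pi_{\sigma|(l-1),n_l}$ for $c\in\gen{a_{n_l}}$. If $l\geq2$, then the blocks $hc\cdot\beta_{\sigma|(l-1)}$ are nodes of level $l-1$.

The slots of a node are those of its sectors, and every slot of $w$ lies in a patch. If $(i,\gamma)$ is an exemption of $w$ and $\gamma\neq1_G$, then there is a node $h\cdot\beta_{\sigma|l}$ of some type $(n,m)$ with $i\leq m$ and $\gamma\in h\gen{a_n}h^{-1}$.

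Suppose that the slots are given colors from $k$. A node $h\cdot\beta_{\sigma|l}$ of type $(n,m)$ is \emph{balanced} if the resulting coloring of its domain is invariant under $ha_nh^{-1}$. Equivalently, all of its sectors are colored alike.

\begin{lem}\label{BALANCE}
Let $x\in k^G$ be obtained from $w$ by coloring the slots. Then $x$ is hyper aperiodic if and only if there is $f:\N\to\N$ such that every balanced node of type $(n,m)$ has $m<f(n)$.
\end{lem}

\begin{proof}
If $T$ witnesses that $x$ blocks $a_n$, and $T\subseteq R_m$, then no node of type $(n,m)$ is balanced. This gives one direction.

Now suppose that $f$ exists, and fix $s\neq1_G$. By step (3) there is at most one $n$ such that $s$ is conjugate into $\gen{a_n}$. Choose $i$ with $s_i=s$, and with $i\geq f(n)$ if this $n$ exists. Let $g\in G$ and $\gamma=gsg^{-1}$. If $(i,\gamma)$ is not an exemption, then $\gamma$ has a witness in $gT_i$.

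Otherwise $\gamma$ generates $h\gen{a_n}h^{-1}$ for some node $h\cdot\beta_{\sigma|l}$ of type $(n,m)$ with $m\geq i$. This node is not balanced, so one of its slots is a witness for $\gamma$. The slot lies in $hD_n$, where $D_n$ is the union of the domains of the finitely many blocks built in step (3) of stage $n$. Also $h^{-1}g$ lies in the finite set $Q=\{u:usu^{-1}\in\gen{a_n}\}$. So the witness lies in $gQ^{-1}D_n$, and $x$ blocks $s$.
\end{proof}

\subsection{Coding trees}

\begin{lem}\label{GADGET}
Let $\sigma$ be a full index of height $j$. There are a partial coloring $\lambda_\sigma$ and a total coloring $\lambda'_\sigma$ of the slots of the $\sigma$-patch such that, among the nodes of this patch,
\begin{enumerate}
\item[\rm (i)] every completion of $\lambda_\sigma$ balances exactly one node;
\item[\rm (ii)] for each $1\leq l\leq j$, some completion of $\lambda_\sigma$ balances a node of level $l$;
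\item[\rm (iii)] $\lambda'_\sigma$ balances no node.
\end{enumerate}
\end{lem}

\begin{proof}
We work in $\beta_\sigma$ itself. Call the nodes $\beta_{\sigma|l}$ and the sectors $\pi_{\sigma|(l-1),n_l}$ \emph{central}, and let $v_l$ be the slot added to the latter in step (2). Each slot is either one of $v_1,\dots,v_j$ or lies in a noncentral sector of exactly one central node.

Write $j=d(k-1)+1$, and let $P=\{r(k-1)+1:0\leq r<d\}$. For $l=r(k-1)+c$ with $0\leq r<d$ and $1\leq c\leq k-1$, let $\eta_l\in k^l$ be the word with $c$ in position $r(k-1)+1$ and $0$ elsewhere. Let $\eta_j=0^j$. None of these words is an initial segment of another. Every $\xi\in k^j$ which vanishes off $P$ begins with exactly one $\eta_l$, and each $l$ occurs in this way.

For $l=1,\dots,j$ in turn, color each noncentral sector of $\beta_{\sigma|l}$ by copying its central sector, using $\eta_l$ for the values at $(v_1,\dots,v_l)$. Only $v_1,\dots,v_j$ now remain uncolored. If they receive the values $\xi\in k^j$, then the central node of level $l$ is balanced exactly when $\xi$ begins with $\eta_l$.

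No other node is balanced. This follows by induction on $l$ for the nodes inside the noncentral sectors of $\beta_{\sigma|l}$. Such a node is a copy either of a noncentral node already considered, or of a central node of level $l'<l$ colored according to $\eta_l$, and $\eta_l$ does not begin with $\eta_{l'}$.

To obtain $\lambda_\sigma$, give $v_l$ the color $0$ for $l\notin P$ and leave the other $v_l$ uncolored. To obtain $\lambda'_\sigma$, take $\xi=0^{j-1}1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ANALYTIC}]
The set $\Ext(G,k)$ is a projection of a Borel set, so it is analytic. We reduce to it the set of trees on $\N$ with an infinite branch, which is $\bS^1_1$-complete \cite[Section 27.A]{K}.

Given a tree $\mathcal T$, call a full index $(n_1,m_1,\dots,n_j,m_j)$ \emph{dead} if $\mathcal T$ contains no sequence $(t_1,\dots,t_j)$ with $t_l\leq m_l$ for all $l$. Let $y_{\mathcal T}$ agree with $w$ off the slots. On the slots of the $\sigma$-patch, let it be $\lambda_\sigma$ if $\sigma$ is dead and $\lambda'_\sigma$ if not. Whether $\sigma$ is dead depends on finitely many sequences, so $\mathcal T\mapsto y_{\mathcal T}$ is continuous. By Lemmas \ref{BALANCE} and \ref{GADGET}, $y_{\mathcal T}$ is extendable if and only if there is $f:\N\to\N$ such that
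\begin{equation}\label{E dead}
\text{every dead index has some $l$ with }m_l<f(n_l).
\end{equation}

If $(b_1,b_2,\dots)$ is a branch of $\mathcal T$, let $f(n)=\max_{l\leq n}b_l$. Since $n_l\geq l$, an index with $m_l\geq f(n_l)$ for all $l$ has $m_l\geq b_l$ for all $l$, and so is not dead. Thus \eqref{E dead} holds.

Conversely, let $f$ satisfy \eqref{E dead}. Choose $n_1<m_1<n_2<m_2<\cdots$ with $m_l\geq f(n_l)$ for all $l$. No full initial segment of this sequence is dead. So $\mathcal T$ contains arbitrarily long sequences bounded termwise by $(m_1,m_2,\dots)$, and it has a branch by K\"onig's lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{MAIN} and \ref{CPLX}}

In the three cases listed in Theorem \ref{MAIN}, Corollaries \ref{POS} and \ref{FLECC} show that $\Ext(G,k)$ is the set of admissible functions. By Lemma \ref{ADM} this set is $\bP^0_3$, and it is $\bS^0_2$ if $G$ is flecc. Its intersection with $k^G$ is the set of hyper aperiodic points, so the matching lower bounds follow from \cite[Theorem 1.5.1]{GJS}. This proves (i) and (ii) of Theorem \ref{CPLX}.

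In all other cases Theorem \ref{SIGMA4} or Theorem \ref{ANALYTIC} applies, which proves (iii) and (iv). In these cases $\Ext(G,k)$ is not $\bP^0_3$, so it is a proper subset of the admissible functions. This completes the proof of Theorem \ref{MAIN}.\qed

\section{A further question}

The completions built here need not be minimal. Indeed, no completion of $y$ is minimal if $\oc y\cap k^G$ contains two distinct minimal subflows. For finite domains, minimal hyper aperiodic completions exist by the density theorem. We leave the general case open.

\begin{problem}
Which partial functions have a minimal hyper aperiodic completion? Is the set of such functions Borel when $G=\ZZ$?
\end{problem}

\end{document}
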